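\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{problem}{Problem}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\hd}{\operatorname{head}}
\newcommand{\tg}{\operatorname{tag}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Peel}{\textup{\textsc{Peel}}}
\newcommand{\fail}{\textup{\textsf{fail}}}

\title{A Short Reduction from Sparse to Dense\\ Nonnegative Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B$ be vectors of length $n$ with entries in $\{0,\dots,\Delta\}$ whose convolution has $k$ nonzero entries. Bringmann, Fischer and Nakos (STOC 2021) showed how to compute $A\star B$ in time $O(k\log k+\polylog(n\Delta))$ with failure probability $2^{-\sqrt{\log k}}$. More generally, they turned any constant-error dense algorithm with running time $D$ into a sparse algorithm with failure probability $\delta$ and running time $O(D(k)+k\log^2(\log(k)/\delta)+\polylog(n\Delta))$.

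We give a short and elementary proof of both results, and the term $\polylog(n\Delta)$ disappears. We start from a recent algorithm of Vaughn, which takes time $O(k\log k)$ in expectation, and add two ideas. First, we append three hash digits to every index, which makes a separate universe reduction unnecessary. Second, a single entry of a dense convolution takes only linear time, so we can try out a hash function on a few random buckets before paying for all of them.
\end{abstract}

\section{Introduction}

The convolution of two integer vectors $A,B$ is the vector with entries $(A\star B)_u=\sum_{x+y=u}A_xB_y$. We study the case of \emph{nonnegative} vectors. It includes the computation of sumsets, and it is a standard subroutine in pattern matching and in algorithms for 3SUM~\cite{CH02,CL15}.

\paragraph{The Dense Case.}
For vectors of length $n$, the Fast Fourier Transform (FFT) takes time $O(n\log n)$. Recent preprints report smaller bounds for closely related problems in other machine models~\cite{OAI26a,OAI26b}. We do not use them, but they are a reason to want a sparse algorithm that works with \emph{any} dense algorithm.

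\paragraph{The Sparse Case.}
Here the cost is measured by the number $k$ of nonzero entries of $A\star B$. Cole and Hariharan~\cite{CH02} obtained time $O(k\log^2n)$. Bringmann, Fischer and Nakos~\cite{BFN21} reached $O(k\log k+\polylog(n\Delta))$ by a reduction to the dense case. Their proof passes through five intermediate problems. It uses Indyk's Boolean convolution algorithm~\cite{Ind98}, fast Vandermonde solvers, and a number-theoretic concentration bound for linear hashing. The same authors later gave simpler Las Vegas algorithms, the fastest of which loses a factor $\log\log k$~\cite{BFN22}. Jin and Xu~\cite{JX24} achieved Las Vegas time $O(k\log k)$ with probability $1-1/k$, using the large sieve inequality and Prony's method.

The simplest previous algorithm of this speed that we know, and the one closest to ours, is due to Vaughn~\cite{Vau26}. It takes \emph{expected} time $O(k\log k)$, and time $O(k\log k\log(1/\delta))$ with probability $1-\delta$. At the failure probability of~\cite{BFN21} this is $O(k\log^{3/2}k)$. Moreover, its last stage makes $\Theta(\log k)$ passes over the input, however fast dense convolution may be. This leaves the following question.

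\begin{center}
\emph{Does the full theorem of Bringmann, Fischer and Nakos have a short proof?}
\end{center}

\subsection{Results}

We answer the question by proving the two main theorems of~\cite{BFN21} without their additive term $\polylog(n\Delta)$. The machine model is the same and is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:fft}
There is a Las Vegas algorithm for sparse nonnegative convolution that takes time $O(k\log k)$ with probability at least $1-2^{-\sqrt{\log k}}$, and also in expectation.
\end{theorem}

\begin{theorem}\label{thm:reduction}
Suppose that nonnegative vectors of length $m$ can be convolved in time $D(m)$ with failure probability $1/3$, where $D(m)/m$ is nondecreasing. Then, for every $0<\delta\le1/3$, sparse nonnegative convolution can be solved with failure probability $\delta$ in time
\[
O\bigl(D(k)+k\log^2(\log(k)/\delta)\bigr).
\]
\end{theorem}

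The algorithm is not told $k$. As in the proof in~\cite{BFN21}, exceeding the time bound counts as a failure, and the dense algorithm is called on entries of size $(n\Delta)^{O(1)}$. Since dense instances are special sparse instances, the two problems have the same constant-error complexity provided that $D(k)=\Omega(k(\log\log k)^2)$.

\subsection{Discussion and Open Problems}

\paragraph{What Becomes Simpler.}
Apart from the FFT, the proof needs only Markov's and Hoeffding's inequalities, polynomial interpolation, and elementary facts about primes. Vaughn's algorithm has two layers, each with its own hash family, moment test and completeness check, and the outer layer calls the inner one on six instances. Ours has a single layer and proves the stronger statement.

\paragraph{The Additive Term.}
Whether the term $\polylog(n\Delta)$ can be removed from the reduction is the second open problem of~\cite{BFN21}. For the bound $O(k\log k)$ this was done in~\cite{JX24}. We are not aware of an earlier proof for the black-box reduction.

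\paragraph{Higher Success Probability.}
The tail bound of~\cite{JX24} is stronger than that of Theorem~\ref{thm:fft}, and we do not recover it. It would follow if the square in Theorem~\ref{thm:reduction} could be dropped, which we leave open.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the ideas and their origins. The proof consists of the tools in Section~\ref{sec:tools}, the algorithm in Section~\ref{sec:recovery}, the treatment of an unreliable dense algorithm in Section~\ref{sec:amplify}, and the search for $k$ in Section~\ref{sec:guess}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{0,\dots,n-1\}$ and take logarithms to base $2$. A vector $V$ has support $\supp(V)$, sparsity $\norm V_0=|\supp(V)|$ and mass $\norm V_1=\sum_z|V_z|$. Cyclic convolution of length $p$ is written $\star_p$. It is obtained from ordinary convolution in $O(p)$ further steps. For a function $h$ and an integer $t\ge0$, define the vectors $h(V)$ and $\partial^tV$ by
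\[
h(V)_i=\sum_{z:\,h(z)=i}V_z,\qquad (\partial^tV)_z=z^tV_z\qquad(\text{with }0^0=1).
\]

Sparse vectors are given and returned as lists of their nonzero entries. We use a Word RAM on which arithmetic with integers of size $(n\Delta)^{O(1)}$ takes constant time, as does drawing a uniform integer from a range of that size. The FFT convolves length-$m$ vectors of such integers exactly in time $O(m\log m)$.

We assume $A,B\ne0$ and put $s=\max(\norm A_0,\norm B_0)$. By nonnegativity, $\supp(A\star B)=\supp(A)+\supp(B)$, and so $s\le k\le s^2$. If $s$ is bounded by a constant, brute force takes constant time. \emph{We therefore assume throughout that $s$ is sufficiently large.} No constants are optimized.

There is a prime in $[m,2m]$ for every integer $m\ge1$ (Bertrand). There are $\Omega(x/\log x)$ primes up to $x$ (Chebyshev), and the sieve of Eratosthenes lists them in time $O(x\log\log x)$. Hoeffding's inequality~\cite{Hoe63} states that the average of $N$ independent $0$--$1$ variables exceeds its mean by $\varepsilon$ or more with probability at most $e^{-2\varepsilon^2N}$, and likewise for falling short. Comparison with fair coins, with $\varepsilon=1/4$, gives the following.

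\begin{fact}\label{fact:trials}
Suppose that each of $8L$ trials succeeds with probability at least $1/2$, whatever happened in the earlier trials. Then at least $2L$ of them succeed, except with probability $e^{-L}$.
\end{fact}

\section{Technical Overview}\label{sec:overview}

\subsection{Previous Techniques}

The basic strategy is to hash and peel. If a hash function $h$ is additive modulo $p$, then $h(A\star B)=h(A)\star_ph(B)$. An output entry that is alone in its bucket can be read off from the moments of the bucket~\cite{Hua19,BFN22}. We subtract the entries found and continue with fewer buckets. Once the mass found equals $\norm A_1\norm B_1$, we are done~\cite{BFN22}.

This needs an additive hash function with collision probability $O(1/p)$. Vaughn~\cite{Vau26} obtains one by splitting indices into digits, adding them without carries, and taking a random inner product with the digit vector (compare the randomized Kronecker substitution of~\cite{AR14}). He shrinks the table geometrically to about $k/\log k$ buckets and then stays at that size. We adopt both this hash function and this schedule.

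Two difficulties remain. The number of digits must be constant, which is why~\cite{Vau26} first reduces $n$ to $k^{O(1)}$. Also, a hash function with $O(k)$ buckets is only guaranteed to be good with constant probability, and we can afford only a constant number of dense convolutions of that length.

\subsection{Our Approach}

\paragraph{Step 1: Tagging the Indices.}
We leave each index intact and append three digits, computed by hash functions of Dietzfelbinger's type~\cite{Die96}. We call these digits the \emph{tag}. Tags add without carries, and each output index splits into at most $64$ tagged indices. With high probability all of these have different tags, so it is enough to hash the tag. The true index is still there, so we return to the original problem by deleting three digits.

\paragraph{Step 2: Trying Out Hash Functions.}
One entry of a cyclic convolution is an inner product. Hence we can decide in linear time whether a given bucket holds exactly one entry. We draw $L\approx\log(\log(k)/\delta)$ hash functions, inspect $O(L)$ random buckets of each, and run the dense algorithm only for the winner. This costs $O(kL^2)$, the second term in Theorem~\ref{thm:reduction}.

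Screening random choices by a cheap test is a known principle~\cite{GM16}. Earlier algorithms for our problem screen hash functions using an approximation of the output support~\cite{BFN21}, or using bit-packed convolutions over small fields~\cite{JX24}. Direct inspection of buckets makes this machinery unnecessary.

\paragraph{Step 3: Finishing.}
With $k/\log k$ buckets, an FFT takes only time $O(k)$. As observed in~\cite{BFN21}, the number of missing entries then falls doubly exponentially, so $O(L)$ further rounds suffice.

\paragraph{Step 4: Unreliable Dense Algorithms.}
Following~\cite{BFN21}, we reduce the error of the dense algorithm by making many short calls and checking each one. We split by the Toom--Cook method~\cite{Too63,Coo66} and check by a variant of Kaminski's test~\cite{Kam89}, so no large prime field is needed. Theorem~\ref{thm:fft} does not use this step.

\section{Tools}\label{sec:tools}

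In this section and the next, $K$ is a power of two with $s\le K\le2s^2$, which serves as a guess for $k$. We set
\[
\lambda=\lceil\log\log K\rceil,\qquad M=K/2^\lambda,\qquad\text{so that}\qquad \frac{K}{2\log K}<M\le\frac K{\log K}.
\]

\subsection{Tags}

Pick $\sigma_1,\sigma_2,\sigma_3\in[2nM]$ independently and uniformly. For an integer $x\ge0$ define
\[
f_j(x)=\Bigl\lfloor\frac{\sigma_jx}{2n}\Bigr\rfloor\bmod M,\qquad
\hat x=x\cdot(2M)^3+f_1(x)\cdot(2M)^2+f_2(x)\cdot2M+f_3(x).
\]
For an integer $z\ge0$, let $\tg(z)\in[2M]^3$ consist of its last three digits in base $2M$, and let $\hd(z)=\lfloor z/(2M)^3\rfloor$. Since $f_j<M$, no carries occur in these digits when we add $\hat x$ and $\hat y$. Thus
\begin{equation}\label{eq:add}
\hd(\hat x+\hat y)=x+y,\qquad \tg(\hat x+\hat y)=\tg(\hat x)+\tg(\hat y).
\end{equation}
Obtain $\hat A,\hat B$ from $A,B$ by moving the entry at each index $x$ to $\hat x$, and let $\hat C=\hat A\star\hat B$. By~\eqref{eq:add} we have $A\star B=\hd(\hat C)$. By nonnegativity, $\supp(\hat C)$ is contained in
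\[
Z=\{\hat x+\hat y : x,y\ge0,\ x+y\in\supp(A\star B)\}.
\]

\begin{lemma}[Tags]\label{lem:tags}
We always have $|Z|\le64k$. If $K\ge k$, then with probability at least $1-K^{-1/2}$ the elements of $Z$ have pairwise distinct tags.
\end{lemma}

\begin{proof}
Let $\hat x+\hat y\in Z$ have head $u=x+y$. The $j$-th digit of its tag lies in $[2M]$ and is congruent modulo $M$ to
\[
\Bigl\lfloor\frac{\sigma_jx}{2n}\Bigr\rfloor+\Bigl\lfloor\frac{\sigma_jy}{2n}\Bigr\rfloor\in\Bigl(\frac{\sigma_ju}{2n}-2,\ \frac{\sigma_ju}{2n}\Bigr].
\]
This interval contains two integers. So, given $u$, each digit has at most four possible values, and $|Z|\le4^3k$.

Two different elements of $Z$ with the same tag have different heads $u,u'\in\supp(A\star B)$. By the display, $\sigma_j(u-u')$ is then at distance less than $4n$ from a multiple of $2nM$, for each $j$. Fix $u\ne u'$ and let $g=\gcd(u-u',2nM)<2n$. Modulo $2nM$, the number $\sigma_j(u-u')$ is uniform over the $2nM/g$ multiples of $g$. The interval $(-4n,4n)$ contains at most $8n/g+1\le10n/g$ multiples of $g$. So the event has probability at most $5/M$, independently for each $j$. A union bound over the pairs $u,u'$ gives $K^2(5/M)^3\le K^{-1/2}$.
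\end{proof}

\subsection{Hashing and Peeling}

For a prime $p\ge2M$, a \emph{random hash function with $p$ buckets} is
\[
h(z)=\langle\rho,\tg(z)\rangle\bmod p,\qquad\text{where $\rho\in[p]^3$ is uniform.}
\]
By~\eqref{eq:add} it is additive: $h(\hat x+\hat y)\equiv h(\hat x)+h(\hat y)\pmod p$.

The algorithm maintains a vector $F$ of \emph{found} entries, which agrees with $\hat C$ on $\supp(F)$. The residual $R=\hat C-F$ is thus nonnegative, and we write $r=\norm R_0$. \emph{Bucket $i$} is the set $\{z\in\supp(R):h(z)=i\}$. Let $N(h)$ be the number of elements of $\supp(R)$ that share their bucket with another element, so that exactly $r-N(h)$ buckets are singletons. The operation $\Peel(h)$ sets $F_z\gets R_z$ for every singleton bucket $\{z\}$. It changes $r$ to $N(h)$.

\begin{lemma}[Few Collisions]\label{lem:collisions}
If the elements of $Z$ have distinct tags, then a random hash function with $p$ buckets satisfies $N(h)\le2r^2/p$ with probability at least $1/2$.
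\end{lemma}

\begin{proof}
Distinct tags remain distinct modulo $p$, because $p\ge2M$. So two elements of $\supp(R)$ collide with probability $1/p$, and the expectation of $N(h)$ is at most $r^2/p$. Apply Markov's inequality.
\end{proof}

\begin{lemma}[Finding Singletons]\label{lem:singletons}
Given $h$, after preprocessing in time $O(s+\norm F_0+p)$ we can
\begin{enumerate}
\item[(i)] decide in time $O(p)$ whether a given bucket is a singleton, and
\item[(ii)] perform $\Peel(h)$ in time $O(p)$ plus six dense nonnegative convolutions of length $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the moment test of~\cite{BFN22}. For a bucket $i$ and $t=0,1,2$, let $\mu_t=h(\partial^tR)_i$. Summing over pairs of elements of the bucket,
\[
\mu_0\mu_2-\mu_1^2=\sum_{z<z'}R_zR_{z'}(z-z')^2 .
\]
Since $R\ge0$, the bucket is a singleton if and only if $\mu_0>0$ and $\mu_0\mu_2=\mu_1^2$. In that case its element is $z=\mu_1/\mu_0$, and $R_z=\mu_0$. By the additivity of $h$ and the binomial theorem,
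\[
h(\partial^tR)=\sum_{j=0}^t\binom tj\,h(\partial^j\hat A)\star_ph(\partial^{t-j}\hat B)\;-\;h(\partial^tF).
\]
The preprocessing computes the nine hashed vectors on the right. The three formulas contain six cyclic convolutions in total. For (ii) we compute them in full. For (i) we compute only their $i$-th entries, each of which is a sum of $p$ products.
\end{proof}

\section{Recovery for a Given Guess}\label{sec:recovery}

In this section we solve the following problem, assuming that all dense convolutions are computed correctly.

\begin{problem}[\textsc{Attempt}]
Given $A$, $B$, a guess $K$, and an integer $L$ with $\lambda\le L\le\log K$, return $A\star B$ or \fail. If $K\ge k$, return \fail{} with probability at most $2^{-L/3}$.
\end{problem}

\begin{lemma}\label{lem:attempt}
Algorithm~\ref{alg:attempt} solves \textup{\textsc{Attempt}}. It takes time $O(KL^2)$, apart from the $6(\lambda+9)$ dense convolutions in Part~1, whose lengths are at least $2M$ and sum to $O(K)$.
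\end{lemma}

\begin{algorithm}[t]
\caption{$\textsc{Attempt}(A,B,K,L)$}\label{alg:attempt}
\begin{algorithmic}[1]
\State Pick $\sigma_1,\sigma_2,\sigma_3$, compute $\hat A$ and $\hat B$, and set $F\gets0$
\Statex \emph{(Part 1: Halve the table)}
\For{$m\gets512K,\,256K,\,\dots,\,2M$}
  \State Take a prime $p\in[m,2m]$ and draw $L$ random hash functions with $p$ buckets
  \State Score each by the fraction of singletons among $2^{14}L$ independent uniform buckets
  \State $\Peel(h)$ for a function $h$ of highest score, using the dense algorithm
\EndFor
\Statex \emph{(Part 2: Keep the last prime $p\in[2M,4M]$)}
\For{$8L$ rounds}
  \State $\Peel(h)$ for a fresh random hash function $h$ with $p$ buckets, using the FFT
\EndFor
\Statex \emph{(Part 3: Check, and delete the tags)}
\State \textbf{if} $\norm F_1\ne\norm A_1\norm B_1$ \textbf{then return} \fail\label{line:mass}
\State Radix sort the entries $z\in\supp(F)$ by the key $\tg(\hat u)$, where $u=\hd(z)$
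\State \textbf{if} two adjacent entries have equal keys but different heads \textbf{then return} \fail\label{line:keys}
\State \Return $\hd(F)$, computed by summing each run of equal keys
\end{algorithmic}
\end{algorithm}

We first analyze Parts~1 and~2. Both of the next two lemmas assume that the elements of $Z$ have distinct tags.

\begin{lemma}[Halving]\label{lem:part1}
If an iteration of Part~1 starts with $r\le m/8$, then it ends with $r\le m/16$, except with probability $2^{1-L}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:collisions}, except with probability $2^{-L}$, one of the $L$ functions has $N(h)\le2r^2/p\le m/32$. For a fixed $h$, the expected score is $(r-N(h))/p$. By Hoeffding's inequality, all $L$ scores are within $1/128$ of their expectations, except with probability $2Le^{-2L}\le2^{-L}$. In that case the winner has $N(h)\le m/32+2p/128\le m/16$.
\end{proof}

\begin{lemma}[Squaring]\label{lem:part2}
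If Part~2 starts with $r\le M/8$, then it ends with $r=0$, except with probability $e^{-L}$.
\end{lemma}

\begin{proof}
The ratio $\theta=2r/p$ starts below $1/2$ and never increases. By Lemma~\ref{lem:collisions}, each round reduces it to at most $\theta^2$ with probability at least $1/2$. By Fact~\ref{fact:trials}, this happens at least $2L\ge\lambda$ times, except with probability $e^{-L}$. Then $\theta\le2^{-2^\lambda}\le1/K$, and so $r\le2M/K<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:attempt}]
We always have $0\le F\le\hat C$ and $\norm{\hat C}_1=\norm A_1\norm B_1$. So Line~\ref{line:mass} is passed if and only if $F=\hat C$. If Line~\ref{line:keys} is passed too, then two entries have equal keys exactly when they have equal heads. Hence any returned vector is $\hd(\hat C)=A\star B$.

Now let $K\ge k$, and suppose that the elements of $Z$ have distinct tags. Initially $r\le64K$ by Lemma~\ref{lem:tags}. So Lemma~\ref{lem:part1} applies in turn to the $\lambda+9$ iterations of Part~1 and leaves $r\le M/8$. Lemma~\ref{lem:part2} then gives $F=\hat C$. For each head $u$ we have $\hat u=\hat u+\hat0\in Z$, so different heads have different keys and Line~\ref{line:keys} is passed. Since $\lambda\le L\le\log K$ and $K$ is large, the total failure probability is at most
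\[
K^{-1/2}+(\lambda+9)2^{1-L}+e^{-L}\le2^{-L/2}+(2L+19)2^{-L}\le2^{-L/3}.
\]

For the running time, note that $\Peel$ finds at most one entry per bucket. Hence $\norm F_0=O(K+LM)=O(K)$ throughout, even if $K<k$. One sieve finds all the primes in time $O(K\lambda)$. By Lemma~\ref{lem:singletons}, an iteration of Part~1 takes time $O(LK+L^2m)$ besides its six dense convolutions. These terms sum to $O(\lambda LK+L^2K)=O(KL^2)$. A round of Part~2 takes time $O(K+M\log M)=O(K)$. Part~3 takes time $O(K)$, since a key consists of three digits from $[2M]$. All integers that occur have size $(n\Delta)^{O(1)}$.
\end{proof}

\section{Handling a Randomized Dense Algorithm}\label{sec:amplify}

We next lower the failure probability of the dense algorithm from $1/3$ to $2^{1-L}$. The total length of the calls grows only by a constant factor.

\begin{lemma}[Dense Amplification]\label{lem:amplify}
Let $p$ be sufficiently large and $L\ge1$. Two nonnegative vectors of length $p$ can be convolved with failure probability $2^{1-L}$, in time $O(pL^2)$ plus at most $8L$ calls of the dense algorithm on vectors of length $\lceil p/L\rceil$. If $L^2\ge\log p$, there are no calls and no failures.
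\end{lemma}

\begin{proof}
If $L^2\ge\log p$, use the FFT. Otherwise let $\ell=\lceil p/L\rceil$. View the two vectors as polynomials, and write them as $U(X,X^\ell)$ and $V(X,X^\ell)$, where $U(X,Y)$ and $V(X,Y)$ have degree less than $\ell$ in $X$ and less than $L$ in $Y$. It suffices to compute $P=UV$.

For each $y\in[8L]$, evaluate $U(X,y)$ and $V(X,y)$ in time $O(p)$. Their coefficients are nonnegative, so the dense algorithm gives us a candidate $Q_y$ for $P(X,y)$. Discard $Q_y$ if it has the wrong length or oversized coefficients. Otherwise pick a uniformly random prime $q\le p/\log p$, and accept $Q_y$ if
\[
Q_y\equiv U(X,y)\,V(X,y)\pmod{X^q-1}.
\]
Using the FFT, this check takes time $O(\ell+q\log q)=O(p)$. Correct candidates are always accepted. By Fact~\ref{fact:trials} there are at least $2L$ of them, except with probability $e^{-L}$.

Suppose that a wrong candidate is accepted for $t$ different primes $q$. The nonzero polynomial $Q_y-P(X,y)$ has degree less than $2p$, and it vanishes at the $q-1$ primitive $q$-th roots of unity for each of these primes. Hence $1+2+\dots+t<2p$, and so $t<2\sqrt p$. There are $\Omega(p/\log^2p)$ primes to choose from. So the probability of accepting any wrong candidate is $O(L\log^2p/\sqrt p)\le2^{-\sqrt{\log p}}\le2^{-L}$.

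Since $P$ has degree at most $2L-2$ in $Y$, it is determined by $2L-1$ accepted values. Newton interpolation, applied to each power of $X$, recovers it in time $O(\ell L^2)$. All divisions are exact, because the divided differences of $Y^i$ at integer nodes are integers (complete symmetric polynomials in the nodes). Evaluation and interpolation enlarge the numbers by a factor of at most $L^{O(L)}\le p$, so they still have size $(n\Delta)^{O(1)}$.
\end{proof}

\section{Guessing \texorpdfstring{$k$}{k}}\label{sec:guess}

The final algorithm tries the powers of two $K\in[s,2s^2]$ in increasing order. For each of them it sets
\[
\Lambda=\lceil6\log(\log(K)/\delta)\rceil,\qquad L=\min(\Lambda,\log K),
\]
and runs $\textsc{Attempt}(A,B,K,L)$ independently $\lceil\Lambda/L\rceil$ times. It stops as soon as an attempt returns a vector. If none ever does, it uses brute force in time $O(s^2\log s)$.

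Let $K^*$ be the first guess that is at least $k$, so that $K^*<2k$. Suppose that all dense convolutions are correct. By Lemma~\ref{lem:attempt}, the output is then correct, and all attempts for a guess $K\ge k$ fail with probability at most
\begin{equation}\label{eq:fail}
2^{-\Lambda/3}\le\delta^2/\log^2K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fft}]
Use the FFT for all dense convolutions, so that the algorithm never errs. Choose $\delta=2^{-\sqrt{2\log s}}$, which is at most $2^{-\sqrt{\log k}}$. Then $\Lambda^2=O(\log K)$, and guess $K$ takes time $O(K\log K)$. By~\eqref{eq:fail}, with probability at least $1-\delta$ we stop at or before $K^*$, after time $O(k\log k)$. Each guess from $K^*$ on fails with probability at most $1/4$, and brute force costs no more than the time bound for the last guess. So the expected time is $O\bigl(\sum_{j\ge0}4^{-j}\cdot2^jk\log(2^jk)\bigr)=O(k\log k)$.
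\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Compute the dense convolutions of Part~1 by Lemma~\ref{lem:amplify}. If $L=\log K$, then $L^2\ge\log p$ for all lengths $p\le1024K$, so the dense algorithm is not called and nothing can go wrong. Otherwise $L=\Lambda$ and there is a single attempt. One of its dense convolutions then fails with probability at most $6(\lambda+9)2^{1-L}\le2^{-\Lambda/3}\le\delta^2/\log^2K$.

Until such a failure occurs, the run coincides with a run that uses exact convolutions. We sum over the guesses $K=2^j$ and add~\eqref{eq:fail} for $K^*$. Thus the algorithm returns $A\star B$ at or before $K^*$, except with probability
\[
\delta^2+\sum_{j\ge2}\delta^2/j^2\le2\delta^2\le\delta.
\]

It remains to bound the time for a guess $K\le K^*$. Outside the dense algorithm, Lemmas~\ref{lem:attempt} and~\ref{lem:amplify} give $O(\lceil\Lambda/L\rceil KL^2)=O(K\Lambda^2)$. The calls of the dense algorithm have total length $O(K)$. Each has length at most $\lceil1024K/L\rceil\le K/2\le k$, because $L\ge\log\log K$ is large. Since $D(m)/m$ is nondecreasing, these calls take time $O(K\cdot D(k)/k)$ in total. Summing over the powers of two $K<2k$ gives $O(D(k)+k\log^2(\log(k)/\delta))$.
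\end{proof}

\end{document}
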